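\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ball}{\mathbb{B}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\dist}{dist}

\title[A subshift without markers]{Small mean dimension without the marker property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shi's theorem that aperiodic dynamical systems of arbitrarily small mean dimension can fail the marker property. The basic example consists of the sequences of unit vectors in $\C^2$ that satisfy a countable list of linear equations. The equations exclude periodic points, and one application of the Borsuk--Ulam theorem for $\Z_p$ excludes markers.
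\end{abstract}

\maketitle

\section{Introduction}

By a \emph{dynamical system} $(X,T)$ we mean a homeomorphism $T$ of a nonempty compact metrizable space $X$. It is \emph{aperiodic} if $T^nx\ne x$ for all $x\in X$ and $n\ge1$. An \emph{$N$-marker} is an open set $U\subset X$ that meets every orbit and satisfies
$$
U\cap T^{-n}U=\emptyset\qquad(0<n<N).
$$
The system has the \emph{marker property} if it has an $N$-marker for every $N\ge 1$.

Markers are a basic tool in the theory of mean dimension, the invariant of Gromov \cite{G} and Lindenstrauss--Weiss \cite{LW}. They underlie, for instance, the embedding theorems of \cite{L99,GT,GQT}. A periodic orbit rules out the marker property, and Gutman \cite[Theorem 6.1]{Gut} showed that on a finite-dimensional space nothing else does. Tsukamoto, Tsutaya and Yoshinaga \cite{TTY} found the first aperiodic system without the marker property. Their system has infinite mean dimension, which led them to the next question \cite[Problem 7.6]{TTY}.

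\begin{problem}\label{prob}
Can the marker property fail for an aperiodic system whose mean dimension is finite?
\end{problem}

Shi \cite{Shi} answered it in the following strong form. Our purpose is to give a simpler proof.

\begin{thm}\label{main}
Let $\eta>0$. Then some aperiodic dynamical system has mean dimension less than $\eta$ and fails the marker property.
\end{thm}

We know three earlier routes to Theorem \ref{main}. The proof in \cite{Shi} compares the $\Z_p$-coindices of several auxiliary systems. It uses joins, a universal subshift, Lindenstrauss's Rokhlin-type lemma, and an inverse limit with continuous sections; that inverse limit is studied further in \cite{Shi26}. Dranishnikov and Levin \cite{DL} obtained a stronger result, an example on which $\Z$ acts by isometries, by means of $p$-adic completions and the equivariant Sullivan conjecture. Finally, the recent preprint \cite{OT} shows that an aperiodic system without the marker property has a subsystem of zero mean dimension without it, and this can be applied to the example of \cite{TTY}.

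The proof below needs none of these tools. Its only input from algebraic topology is the classical Borsuk--Ulam theorem for $\Z_p$, on which the coindex arguments of \cite{TTY,Shi} also rest. There are two steps.

Step 1. We define a subshift $X$ of sequences of unit vectors in $\C^2$. For each $m$ we impose a convolution equation that removes the frequencies very close to the multiples of $1/m$, and with them the points of period $m$. So few frequencies are removed that, for a prime $p$, the equations with $m<p$ have a space of $p$-periodic solutions of real dimension greater than $2(p-1)$. The Borsuk--Ulam theorem then makes any two real functions constant on a nonzero orbit. One function is used to make all entries unit vectors, and the other is arbitrary. Letting $p\to\infty$, we find that every continuous real function is constant on some orbit of $X$. This rules out even a $2$-marker (Theorem \ref{thm:finite}).

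Step 2. A tower of height $n$ over $X$ has mean dimension at most $3/n$ and no $2n$-marker.

Several ideas are borrowed. Obstructing markers by the $\Z_p$-topology of $p$-periodic points, with $p$ larger than the periods excluded so far, is the idea of \cite{TTY}. The property that every continuous real function is constant on some orbit, and its use against markers, appear in \cite[Theorem B and Section 2]{DL}. Restrictions on frequencies were used in mean dimension theory by Gutman and Tsukamoto \cite{GT}, for the embedding problem. Step 2 is taken from \cite[Section 6]{Shi}, and we include its proof. What is new, to our knowledge, is the system $X$ and the dimension count in Step 1.

Section \ref{sec:prelim} lists the standard facts we use. Sections \ref{sec:finite} and \ref{sec:small} carry out the two steps, and Section \ref{sec:open} contains a corollary and a question.

\section{Preliminaries}\label{sec:prelim}

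We write $\Z_p=\Z/p\Z$. On any sequence space $K^\Z$, the letter $\sigma$ denotes the shift, $(\sigma x)_n=x_{n+1}$.

\subsection{Mean dimension}
For a finite open cover $\alpha$ of $X$, let $D(\alpha)$ be the least $d$ such that some finite open cover refining $\alpha$ covers no point more than $d+1$ times. Then
$$
\mdim(X,T)=\sup_\alpha\lim_{n\to\infty}\frac1n D\Big(\bigvee_{i=0}^{n-1}T^{-i}\alpha\Big).
$$
The proof of Theorem \ref{main} uses two basic facts from \cite[Sections 2 and 3]{LW}.
\begin{itemize}
\item[(M1)] If $K$ is compact metrizable and $(X,T)$ is conjugate to a subsystem of $(K^\Z,\sigma)$, then $\mdim(X,T)\le\dim K$.
\item[(M2)] $\mdim(X,T^n)=n\mdim(X,T)$ for $n\ge1$.
\end{itemize}

\subsection{The Borsuk--Ulam theorem for $\Z_p$}
Dold's theorem (\cite{Dold}, \cite[Theorem 6.2.6]{Mat}) states that there is no continuous equivariant map from a $d$-connected $\Z_p$-space to a finite simplicial complex of dimension at most $d$ with a free simplicial $\Z_p$-action. We use it in the following well-known form.

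\begin{lem}\label{lem:BU}
Let $p$ be a prime and $k\ge1$. Let $\Sigma$ be homeomorphic to a sphere of dimension at least $k(p-1)$, and let $T$ be a homeomorphism of $\Sigma$ without fixed points such that $T^p=\mathrm{id}$. Then every continuous map $F:\Sigma\to\R^k$ is constant on some orbit of $T$.
\end{lem}

\begin{proof}
The space $W=\{w\in(\R^k)^{\Z_p}:\sum_iw_i=0\}$ has dimension $k(p-1)$. Since $p$ is prime, the cyclic shift generates a free action on $W\setminus\{0\}$. The unit sphere $P$ of the maximum norm on $W$ is the boundary of a polytope. After barycentric subdivision it is a free simplicial $\Z_p$-complex of dimension $d=k(p-1)-1$. The map
$$
G:\Sigma\to W,\qquad G(x)=\big(F(T^{i+1}x)-F(T^ix)\big)_{i\in\Z_p},
$$
is continuous and equivariant. If it had no zero, then $G/\|G\|_\infty$ would map the $d$-connected space $\Sigma$ equivariantly to $P$, against Dold's theorem. So $G$ has a zero, and $F$ is constant on its orbit.
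\end{proof}

\section{Finite mean dimension}\label{sec:finite}

Let $\Ball$ and $\Sph$ be the closed unit ball and the unit sphere of $\C^2$ for the Euclidean norm $|\cdot|$. The next theorem settles Problem \ref{prob}, since $\dim\Sph=3$ and (M1) applies.

\begin{thm}\label{thm:finite}
The shift on $\Sph^\Z$ has an aperiodic subsystem with no $2$-marker.
\end{thm}

Put $e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from $t\in\R$ to $\Z$. For each $m\ge1$, fix a smooth $1$-periodic function $h_m:\R\to\R$ with
$$
h_m(0)=1,\qquad h_m(t)=0\ \text{ whenever }\ \|t\|\ge 9^{-m}.
$$
Its Fourier series $h_m(t)=\sum_{k\in\Z}a_{m,k}\,e(kt)$ converges absolutely. For a bounded sequence $x\in(\C^2)^\Z$ set
$$
L_m(x)=\sum_{k\in\Z}a_{m,k}\,x_{km}\in\C^2 .
$$
This series converges uniformly on $\Ball^\Z$, so $L_m$ is continuous there in the product topology. Hence
$$
X=\{x\in\Sph^\Z:\ L_m(\sigma^nx)=0\ \text{ for all } m\ge1 \text{ and } n\in\Z\}
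$$
is closed and shift-invariant. Proposition \ref{prop:constant} will show in particular that it is nonempty.

\begin{lem}\label{lem:aperiodic}
The set $X$ contains no periodic point.
\end{lem}

\begin{proof}
If $x\in\Sph^\Z$ and $\sigma^mx=x$, then $L_m(x)=h_m(0)\,x_0=x_0\ne0$.
\end{proof}

On the other hand, any finite number of the equations have many periodic solutions in $(\C^2)^\Z$.

\begin{lem}\label{lem:V}
For every prime $p$ there is a shift-invariant linear space $V_p$ of $p$-periodic sequences in $\C^2$ such that
\begin{itemize}
\item[(1)] $\dim_\R V_p>2(p-1)$;
\item[(2)] the only constant sequence in $V_p$ is $0$;
\item[(3)] $L_m$ vanishes on $V_p$ for $1\le m<p$.
\end{itemize}
\end{lem}

\begin{proof}
Let $J$ be the set of $j\in\{1,\dots,p-1\}$ such that $\|mj/p\|\ge9^{-m}$ for all $1\le m<p$. For each such $m$, multiplication by $m$ permutes the nonzero residues modulo $p$, so fewer than $2p\cdot9^{-m}$ values of $j$ violate the $m$-th condition. Therefore
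$$
\#J>p-1-2p\sum_{m\ge1}9^{-m}=p-1-\frac p4\ge\frac{p-1}2 .
$$
Let $V_p$ consist of the sequences
$$
x_n=\sum_{j\in J}e(jn/p)\,c_j,\qquad c_j\in\C^2 .
$$
This space is shift-invariant. The characters of $\Z_p$ are linearly independent, so $\dim_\R V_p=4\,\#J$, which gives (1). As $0\notin J$, we also get (2). Finally, for $x$ as above and $1\le m<p$,
\[
L_m(x)=\sum_{j\in J}h_m(mj/p)\,c_j=0. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:constant}
For every continuous $f:\Ball^\Z\to\R$ there is $x\in X$ such that $f(\sigma^nx)=f(x)$ for all $n\in\Z$.
\end{prop}

\begin{proof}
For a prime $p$, consider the unit sphere of $V_p$ in the supremum norm,
$$
\Sigma_p=\{x\in V_p:\max_n|x_n|=1\}\subset\Ball^\Z .
$$
By Lemma \ref{lem:V}, its dimension is at least $2(p-1)$, and $\sigma$ acts on it without fixed points and with $\sigma^p=\mathrm{id}$. By Lemma \ref{lem:BU}, the map
$$
F:\Sigma_p\to\R^2,\qquad F(x)=\big(|x_0|,\,f(x)\big),
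$$
is constant on the orbit of some point $x^{(p)}\in\Sigma_p$. The entries of $x^{(p)}$ thus have equal norms, and the largest of these norms is $1$. So $x^{(p)}\in\Sph^\Z$. Moreover,
\begin{equation}\label{eq:approx}
f(\sigma^nx^{(p)})=f(x^{(p)}),\qquad L_m(\sigma^nx^{(p)})=0\qquad(n\in\Z,\ 1\le m<p).
\end{equation}
By compactness, $x^{(p)}$ converges to some $x\in\Sph^\Z$ along a sequence of primes tending to infinity. Fix $m$ and $n$ and pass to the limit in \eqref{eq:approx}. We obtain $f(\sigma^nx)=f(x)$ and $L_m(\sigma^nx)=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The set $X$ is nonempty by Proposition \ref{prop:constant}, and $(X,\sigma)$ is aperiodic by Lemma \ref{lem:aperiodic}. Let $U$ be an open subset of $X$ with $U\cap\sigma^{-1}U=\emptyset$. Then $X\setminus U$ is compact and nonempty. Fix a compatible metric on $\Ball^\Z$ and put $f=\dist(\cdot,X\setminus U)$. By Proposition \ref{prop:constant}, $f$ is constant on the orbit of some $x\in X$. At least one of $x$ and $\sigma x$ lies outside $U$, so the constant is $0$. Since $f>0$ on $U$, the orbit of $x$ misses $U$. Hence $U$ is not a $2$-marker.
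\end{proof}

\section{Marker property and small mean dimension}\label{sec:small}

Let $X$ be as in Section \ref{sec:finite}. For $n\ge1$ put $I=\{0,\dots,n-1\}$, and define a homeomorphism $T$ of $Y=X\times I$ by
$$
T(x,i)=\begin{cases}(x,i+1)&\text{if } i<n-1,\\ (\sigma x,0)&\text{if } i=n-1.\end{cases}
$$
Theorem \ref{main} follows from the next statement on taking $n>3/\eta$.

\begin{thm}\label{thm:tower}
The system $(Y,T)$ is aperiodic, satisfies $\mdim(Y,T)\le3/n$, and has no $2n$-marker.
\end{thm}

\begin{proof}
We have $T^n(x,i)=(\sigma x,i)$, so $T$ is aperiodic. The map $(x,i)\mapsto((x_k,i))_{k\in\Z}$ embeds $(Y,T^n)$ in the shift over the three-dimensional space $\Sph\times I$. By (M1) and (M2), $\mdim(Y,T)\le3/n$.

Suppose that $U$ is a $2n$-marker of $(Y,T)$, and let $U'$ be its projection to $X$. The set $U'$ is open. It meets every $\sigma$-orbit, because $T$-orbits project onto $\sigma$-orbits. By Theorem \ref{thm:finite} it is not a $2$-marker, so it contains both $x$ and $\sigma x$ for some $x$. Choose $i,j\in I$ with $(x,i)\in U$ and $(\sigma x,j)\in U$. Then $(\sigma x,j)=T^{n+j-i}(x,i)$ and $0<n+j-i<2n$, a contradiction.
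\end{proof}

\section{A corollary and an open problem}\label{sec:open}

As observed in \cite[Corollary 7.1]{Shi}, the mean dimension can be prescribed exactly.

\begin{cor}
Every $\eta\in(0,\infty]$ is the mean dimension of an aperiodic system that fails the marker property.
\end{cor}

\begin{proof}
The construction in \cite[Section 3]{LW} gives a minimal system of mean dimension $\eta$. It is infinite, hence aperiodic. Take its disjoint union with a system given by Theorem \ref{main}. The union is aperiodic, and its mean dimension is the larger of the two, namely $\eta$. An $N$-marker of the union restricts to an $N$-marker of each part, so the union fails the marker property.
\end{proof}

The argument of Section \ref{sec:finite} works unchanged with $\C^d$ in place of $\C^2$, for any $d\ge2$, since then $\dim_\R V_p>d(p-1)$. It gives an aperiodic subshift over the $(2d-1)$-sphere on which every continuous map to $\R^{d-1}$ is constant on some orbit. It does not give an isometric system, so it does not recover the stronger theorem of Dranishnikov and Levin \cite{DL}. We do not know the answer to the following question.

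\begin{problem}
Can an aperiodic isometric system without the marker property be obtained with no more algebraic topology than Lemma \ref{lem:BU}?
\end{problem}

\begin{thebibliography}{GQT19}

\bibitem[DL25]{DL}
A.~Dranishnikov and M.~Levin, \emph{A free $\Z$-action by isometries on a compact metric space which is not embeddable into a cubical shift}, arXiv:2508.14628.

\bibitem[Dol83]{Dold}
A.~Dold, \emph{Simple proofs of some Borsuk--Ulam results}, Contemp. Math. \textbf{19} (1983), 65--69.

\bibitem[GQT19]{GQT}
Y.~Gutman, Y.~Qiao and M.~Tsukamoto, \emph{Application of signal analysis to the embedding problem of $\Z^k$-actions}, Geom. Funct. Anal. \textbf{29} (2019), 1440--1502.

\bibitem[Gro99]{G}
M.~Gromov, \emph{Topological invariants of dynamical systems and spaces of holomorphic maps: I}, Math. Phys. Anal. Geom. \textbf{2} (1999), 323--415.

\bibitem[GT20]{GT}
Y.~Gutman and M.~Tsukamoto, \emph{Embedding minimal dynamical systems into Hilbert cubes}, Invent. Math. \textbf{221} (2020), 113--166.

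\bibitem[Gut15]{Gut}
Y.~Gutman, \emph{Mean dimension and Jaworski-type theorems}, Proc. Lond. Math. Soc. \textbf{111} (2015), 831--850.

\bibitem[Lin99]{L99}
E.~Lindenstrauss, \emph{Mean dimension, small entropy factors and an embedding theorem}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{89} (1999), 227--262.

\bibitem[LW00]{LW}
E.~Lindenstrauss and B.~Weiss, \emph{Mean topological dimension}, Israel J. Math. \textbf{115} (2000), 1--24.

\bibitem[Mat03]{Mat}
J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Universitext, Springer, 2003.

\bibitem[OT26]{OT}
\emph{Open tower decompositions and mean dimension}, preprint, arXiv:2612.26940.

\bibitem[Shi21]{Shi}
R.~Shi, \emph{Finite mean dimension and marker property}, arXiv:2102.12197.

\bibitem[Shi26]{Shi26}
R.~Shi, \emph{Dynamical dimension and shift embeddability without the marker property}, arXiv:2607.27880.

\bibitem[TTY20]{TTY}
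M.~Tsukamoto, M.~Tsutaya and M.~Yoshinaga, \emph{$G$-index, topological dynamics and marker property}, arXiv:2012.15372.

\end{thebibliography}

\end{document}
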